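\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{kpfonts}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{prob*}{Problem}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\dom}{dom}

\title[Ulam's problem without structure theory]%
{Lie groups in the symmetric group: \\ Ulam's problem without structure theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

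\begin{abstract}
Conversano and Monod showed that a Lie group acts faithfully on a countable set if and only if its Levi factor does. Building on this, Monod and Thom showed that every Lie group has such an action.

We give a short direct proof of the second theorem, and hence of the first. It uses nothing from Lie theory except that the group law is analytic.
\end{abstract}
\maketitle

\section{Introduction}

The groups that embed into the symmetric group of a countable set are said to be \textbf{countably representable}. No continuity is required of the embedding, so that connected groups can qualify. The additive group $\RR$ does, as Schreier and Ulam noticed, and this led to the following question~\cite[II.7]{Ulam}.

\begin{prob*}[Ulam]
Do all Lie groups embed into the symmetric group of a countable set?
\end{prob*}

The answer came in stages. Linear groups were treated by Thomas~\cite[\S2]{Thomas}, by Kallman~\cite{Kallman} and by Ershov--Churkin~\cite{EC}, and nilpotent groups by Monod~\cite{Monod}. For a general Lie group, consider a \textbf{semi-simple Levi factor}, that is, the connected immersed subgroup corresponding to a Levi subalgebra. The main result of Conversano and Monod is the following reduction~\cite[Theorem~1.3]{CM}.

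\begin{thm}[Conversano--Monod]\label{thm:reduction}
Let $G$ be a Lie group and $S<G$ a semi-simple Levi factor. Then $G$ is countably representable exactly when $S$ is.
\end{thm}

Their proof combines Thomas's theorem and a refinement of its proof by Puiseux series with the Levi decomposition, Malcev's linearity theorems and the lineariser. Monod and Thom recently dealt with the semi-simple groups by deforming a subring of countable index in $\RR$. Together with the reduction, this gave a complete solution~\cite[Theorem~A]{MT}:

\begin{thm}[Monod--Thom]\label{thm:all}
All Lie groups are countably representable.
\end{thm}

In this note we prove Theorem~\ref{thm:all} from scratch. Theorem~\ref{thm:reduction} follows at once, since $G$ and its subgroup $S$ are then both countably representable. The argument treats all Lie groups alike. It involves no decompositions, coverings, linear representations or valuations, and it does not presuppose the linear case.

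\medskip

Here is the idea. We write every element of $G$ as $p(t)$, where $p$ belongs to a countable family of analytic maps and $t$ is a tuple of ``generic'' real numbers. The elements $p(s)\inv p(t)$, with $s$ and $t$ in a common small dyadic cube, generate a subgroup of countable index. In a relation involving these generators, genericity lets us slide one parameter onto another, and the nesting of dyadic intervals ensures that no tuple leaves its cube. Repeating this makes all the generators in the relation trivial. It follows that a given element $g\neq e$ is not a product of generators if the cubes are small enough.

\medskip

Several ingredients have precedents. The closest work is~\cite{MT}, where real numbers are written as algebraic analytic functions of a transcendence basis and the basis is then moved. That relations survive such a motion is Lemma~2.1 of~\cite{MT}, attributed there to Parusi\'nski--Rond~\cite{PR}. Our substitute for a transcendence basis, Proposition~\ref{prop:generic}, is a real version of a basis for Wilkie's holomorphic closure (\cite{Wilkie}, see also~\cite[\S3]{JKS}); we include a full proof. Sorting points into countably many classes according to a function and a box containing its generic arguments is a technique from the study of countable partitions of Euclidean space, see Schmerl~\cite{Schmerl}.

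What we add is the application of these ideas to the group law itself, and the merging argument of Section~\ref{sec:merge}. The latter takes the place of the Puiseux embeddings and of the gluing in~\cite{MT}.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{CM} and~\cite{MT}, Lie groups are second countable but may be disconnected. If $(H_m)_{m\in\NN}$ are subgroups of countable index in $G$ with trivial intersection, then $G$ acts faithfully on the countable set $\bigsqcup_m G/H_m$. Our task is to produce such a sequence.

\medskip

Throughout, \emph{analytic} means real analytic. We rely on three textbook facts; see~\cite[Proposition~1.117]{Knapp} for the first and~\cite[Chapters~1 and~2]{KP} for the others.

\begin{enumerate}[(a)]
\item A Lie group has an analytic manifold structure for which multiplication and inversion are analytic.
\item (Identity theorem.) An analytic map on an open subset of $\RR^n$ which is constant near a point is constant on the connected component of that point. A non-zero analytic function on an open interval has only isolated zeros, and isolated zeros have finite order.
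\item (Implicit function theorem.) If $h$ is analytic near a point of $\RR^n\times\RR$ at which $h$ vanishes and its derivative in the last variable does not, then near that point the zero set of $h$ is the graph of an analytic function of the first $n$ variables.
\end{enumerate}

By an \textbf{analytic function} we shall mean a real-valued one, defined on an open subset of some $\RR^n$. We allow $n=0$, in which case $\RR^n$ is a point. Given analytic functions $f_1,\dots,f_k$ of $n$ variables and $h$ of $k$ variables, the \textbf{substitution} $h(f_1,\dots,f_k)$ is defined on the open set where this expression makes sense. The same convention on domains applies to all composite maps. Permuting, identifying or adding variables amounts to substituting coordinate functions.

\medskip

A \textbf{dyadic interval} of \textbf{level} $m\geq 0$ is an interval $[k2^{-m},(k+1)2^{-m})$ with $k\in\ZZ$. If two dyadic intervals meet, then the one of larger level is contained in the other, and they coincide if the levels are equal. A \textbf{dyadic cube} of level $m$ in $\RR^n$ is a product of $n$ dyadic intervals of level $m$, called its \textbf{sides}. Every point of $\RR^n$ lies in one dyadic cube of each level.

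\section{Generic parameters}

This section contains no group theory. Its purpose is to provide the following analogue of a transcendence basis.

\begin{prop}\label{prop:generic}
Any countable set $\sE$ of analytic functions is contained in a countable set $\sF$ of analytic functions which contains the coordinate functions, is closed under substitution, and admits a set $T\subseteq\RR$ with the following properties.
\begin{enumerate}[(i)]
\item Every real number is of the form $f(t)$, with $f\in\sF$ and $t$ a tuple of elements of $T$.\label{pt:span}
\item If $h\in\sF$ vanishes at a tuple of distinct elements of $T$, then it vanishes on a neighbourhood of that tuple.\label{pt:free}
\end{enumerate}
\end{prop}

We first record that countably many functions suffice to solve one analytic equation.

\begin{lem}\label{lem:implicit}
For each analytic function $h$ of $n+1$ variables there is a countable set $\sI(h)$ of analytic functions of $n$ variables such that, whenever $x$ is an isolated zero of $h(t,\cdot)$, we have $x=f(t)$ for some $f\in\sI(h)$.
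\end{lem}

\begin{proof}
Let $\partial$ be the derivative in the last variable. If the zero $x$ has order $k\geq 1$, then $(t,x)$ belongs to the set $Z_k$ where $\partial^{k-1}h=0$ and $\partial^k h\neq0$. By the implicit function theorem, $Z_k$ is locally the graph of an analytic function. Being second countable, it is covered by countably many such graphs. Let $\sI(h)$ consist of the corresponding functions, for all $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Start with $\sE$, the coordinate functions and the rational constant functions on all $\RR^n$. Adjoin all substitutions among the functions at hand, as well as the set $\sI(h)$ for each such function $h$ of at least one variable, and repeat. The union $\sF$ of these countably many stages is countable and closed under both operations.

The empty set satisfies~\eqref{pt:free}, and this condition involves only finitely many elements of $T$ at a time. By Zorn's lemma there is a maximal set $T\subseteq \RR$ satisfying~\eqref{pt:free}. We check~\eqref{pt:span} for a real number $x$. If $x\in T$, the identity function will do.

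If $x\notin T$, then $T\cup\{x\}$ violates~\eqref{pt:free}, and the offending tuple must involve $x$. After permuting variables, we have $h\in\sF$ and a tuple $t$ of distinct elements of $T$ such that $h$ vanishes at $(t,x)$ but on no neighbourhood of it. Choose an open box $B\times J\subseteq\dom h$ around $(t,x)$. By continuity, there is a rational $q\in J$ such that $h(\cdot,q)$ is not identically zero on $B$. This function belongs to $\sF$, so~\eqref{pt:free} and the identity theorem force $h(t,q)\neq0$. Thus $h(t,\cdot)$ is not identically zero on $J$, and its zero $x$ is isolated. Lemma~\ref{lem:implicit} now gives $x=f(t)$ with $f\in\sI(h)\subseteq\sF$.
\end{proof}

\section{Merging parameters}\label{sec:merge}

Let $G$ be a Lie group of dimension $d$. Choose countably many analytic maps $\varphi_i$ from open subsets of $\RR^d$ to $G$ whose images cover $G$, for instance the inverses of the charts of a countable atlas. Choose also a real-valued analytic map $\rho$ on an open neighbourhood of $e$ which vanishes exactly at $e$, for instance the sum of the squares of the coordinates in a chart centred at $e$.

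We apply Proposition~\ref{prop:generic} to the countable set $\sE$ of all functions
\[
(y_1,\dots,y_k)\longmapsto \rho\big(\varphi_{i_1}(y_1)^{\pm1}\cdots\varphi_{i_k}(y_k)^{\pm1}\big)
\qquad (k\geq1,\ y_j\in\RR^d)
\]
and obtain $\sF$ and $T$. Let $\sP$ be the countable set of all $G$-valued analytic maps $\varphi_i(f_1,\dots,f_d)$, where $f_1,\dots,f_d\in\sF$ have the same number of variables. A \textbf{$T$-tuple} is a finite tuple of elements of $T$, with repetitions allowed.

Every element of $G$ is of the form $p(t)$ for some $p\in\sP$ and some $T$-tuple $t$. Indeed, write it as $\varphi_i(y)$, apply~\eqref{pt:span} to each coordinate of $y$ and concatenate the $d$ resulting tuples. As for~\eqref{pt:free}, it allows us to move a parameter in any relation:

\begin{lem}\label{lem:move}
Suppose that
\[
p_1(t_1)^{\epsilon_1}\cdots p_k(t_k)^{\epsilon_k}=e,
\]
where $p_j\in\sP$, $\epsilon_j=\pm1$ and the $t_j$ are $T$-tuples. Fix $a\in T$ and let $t_j[x]$ be the result of replacing each occurrence of $a$ in $t_j$ by $x$. Let $J\ni a$ be an interval such that $t_j[x]\in\dom p_j$ for all $j$ and all $x\in J$.

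Then $p_1(t_1[x])^{\epsilon_1}\cdots p_k(t_k[x])^{\epsilon_k}=e$ for all $x\in J$.
\end{lem}

\begin{proof}
Let $a_1=a,a_2,\dots,a_\ell$ be distinct elements of $T$ which include all the coordinates of all the $t_j$. Replacing each $a_i$ by its own variable turns the product into an analytic map $w$ from an open subset of $\RR^\ell$ to $G$. The function $\rho\circ w$ is obtained from a member of $\sE$ by substitutions, so it lies in $\sF$. It vanishes at $(a_1,\dots,a_\ell)$ and hence, by~\eqref{pt:free}, near that point. Therefore the analytic map $x\mapsto w(x,a_2,\dots,a_\ell)$ equals $e$ near $a$. Its domain contains the interval $J$, and the identity theorem concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For $m\geq0$, let $H_m<G$ be generated by all elements
\[
p(s)\inv p(t),
\]
where $p\in\sP$ and $s,t$ are $T$-tuples in a common dyadic cube $Q\subseteq\dom p$ of level at least $m$. This generating set is closed under inversion.

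For each such pair $(p,Q)$, the values of $p$ on the $T$-tuples of $Q$ lie in a single left coset of $H_m$. There are countably many pairs, and every element of $G$ is such a value because the domains of the maps $p$ are open. Hence $H_m$ has countable index. It remains to show that $\bigcap_m H_m$ is trivial.

\smallskip

Let $g\neq e$ and write $g=p_0(t_0)$ with $p_0\in\sP$ and $t_0$ a $T$-tuple. By continuity, $t_0$ lies in a dyadic cube $Q_0\subseteq\dom p_0$ with $e\notin p_0(Q_0)$. Let $m$ be the level of $Q_0$. We claim that $g\notin H_m$.

Otherwise there is a relation
\begin{equation}\label{eq:rel}
p_0(t)=p_1(s_1)\inv p_1(t_1)\cdots p_r(s_r)\inv p_r(t_r),
\end{equation}
where $t$ is a $T$-tuple in $Q_0$ and, for $1\leq j\leq r$, we have $p_j\in\sP$ and $s_j,t_j$ are $T$-tuples in a dyadic cube $Q_j\subseteq\dom p_j$ of level at least $m$. Keeping only $p_0$ and $Q_0$ fixed, choose a relation of this form in which the fewest distinct elements of $T$ occur as coordinates. After cancelling trivial factors we can assume $s_j\neq t_j$ for all $j\geq1$. Some factor remains, because $p_0(t)\neq e$.

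Take $j\geq 1$ for which $Q_j$ has the largest level. The tuples $s_j$ and $t_j$ differ in some coordinate, where they have entries $a\neq b$. Both lie in the corresponding side $J$ of $Q_j$. None of the cubes $Q_0,\dots,Q_r$ has larger level than $J$, so each of their sides that contains $a$ contains all of $J$. Consequently, if we replace $a$ throughout~\eqref{eq:rel} by any $x\in J$, every tuple stays in its cube. By Lemma~\ref{lem:move}, the equality persists.

Taking $x=b$, we obtain a relation of the form~\eqref{eq:rel} from which $a$ has disappeared and in which no new element of $T$ occurs. This contradicts minimality and proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By Theorem~\ref{thm:all}, the group $G$ acts faithfully on a countable set. So does $S$, by restriction. Both conditions in the statement thus always hold.
\end{proof}

Finally, the same proof shows that for any countable set $C\subseteq G\setminus\{e\}$, some subgroup of countable index misses $C$ altogether. Write each $g\in C$ as $\varphi_i(y)$ and add the coordinates of $y$ to $\sE$, as functions of zero variables. For these $g$ we can then take $Q_0=\RR^0$ and $m=0$, so that $H_0\cap C$ is empty. This extends Proposition~3.1 of~\cite{CM} from polycyclic subgroups of $\GL_n(\RR)$ to countable subgroups of arbitrary Lie groups.

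\end{document}
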